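\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\title{Sasano system and a triangular gauge for the Schlesinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fuji, Inoue, Shinomiya and Suzuki showed that the Sasano system of type $D^{(1)}_{2n+2}$ governs the monodromy preserving deformation of a Fuchsian system of rank $2n$.
We give a short proof of their theorem, with the same coordinates and parameters, by passing to a gauge in which the coordinates are matrix entries.
\end{abstract}

\section{Introduction}

This article concerns the {\it Sasano system} of type $D^{(1)}_{2n+2}$ \cite{Sas}, a coupling of $n$ copies of $P_{\rm VI}$.
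In the variables of \cite[(3.2)]{FISS}, it reads
\begin{equation}\label{Eq:Sasano}\begin{split}
	&t(t-1)\frac{d\lambda_i}{dt}=\frac{\partial H}{\partial\mu_i},\quad
	t(t-1)\frac{d\mu_i}{dt}=-\frac{\partial H}{\partial\lambda_i}\quad(i=1,\ldots,n),\\
	&H=\sum_{i=1}^nH_i+2\sum_{j<i}\lambda_j\mu_j(\lambda_i-1)\{(\lambda_i-t)\mu_i+\alpha_{2i}\},
\end{split}\end{equation}
where
\[\begin{split}
	H_i&=\lambda_i(\lambda_i-1)(\lambda_i-t)\mu_i^2-(\kappa_{i,1}-1)\lambda_i(\lambda_i-1)\mu_i-\kappa_{i,0}\lambda_i(\lambda_i-t)\mu_i\\
	&\quad-\kappa_{i,s}(\lambda_i-1)(\lambda_i-t)\mu_i+\alpha_{2i}(\alpha_{2i}+\kappa_{i,\infty})\lambda_i
\end{split}\]
and
\begin{equation}\label{Eq:Kappa}\begin{aligned}
	\kappa_{i,s}&=\alpha_1+\sum_{j=1}^{i-1}\alpha_{2j+1},&
	\kappa_{i,1}&=\sum_{j=i}^{n-1}\alpha_{2j+1}+2\sum_{j=i+1}^{n}\alpha_{2j}+\alpha_{2n+1},\\
	\kappa_{i,0}&=\sum_{j=i}^{n-1}\alpha_{2j+1}+\alpha_{2n+2},&
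	\kappa_{i,\infty}&=\alpha_0+2\sum_{j=1}^{i-1}\alpha_{2j}+\sum_{j=1}^{i-1}\alpha_{2j+1}.
\end{aligned}\end{equation}
The parameters are normalized by
\begin{equation}\label{Eq:Norm}
	\alpha_0+\alpha_1+2(\alpha_2+\alpha_3+\cdots+\alpha_{2n})+\alpha_{2n+1}+\alpha_{2n+2}=1.
\end{equation}

Sasano found this system through its symmetry and its initial value space, and Fuji and Suzuki \cite{FS} recovered it from a Drinfeld-Sokolov hierarchy.
For $n=2$, Sakai \cite{Sak} derived it from the Fuchsian system of spectral type $\{31,22,22,1111\}$; see also \cite{KNS}.
For arbitrary $n$, Fuji, Inoue, Shinomiya and Suzuki \cite[Theorem 3.1]{FISS} derived it from the spectral type $\{(n,n),(n,n),(2n-1,1),(1^{2n})\}$.
We know of no other proof for arbitrary $n$.

The coordinates of \cite{FISS} are ratios of minor determinants.
Their Poisson brackets are computed there with a determinant identity.
The Hamiltonian is then expanded in five traces, which are evaluated in a lemma relying on the Pl\"ucker relations.
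The proof of that lemma is written out for the first trace, and the final comparison with $H$ is left to the reader.

Our aim is a simpler proof in which every step is written out.
We ask the residue matrix at infinity only to be triangular, for a suitable ordering of the basis.
The freedom gained in this way makes $\lambda_i$ and $\mu_i$ entries of the factors of a residue matrix, up to powers of $t$.
The constraints then amount to splitting a matrix of rank at most two into its upper and lower triangular parts, and one trace formula gives the Hamiltonian.
We use no determinant identity beyond the cofactor expansion.

\begin{rem}\rm
Several ingredients are known.
The statement is that of \cite{FISS}, and the matrix $P$ of Lemma \ref{Lem:Gauss} appears, up to a factor $t$, in the proof of \cite[Lemma 3.2]{FISS}.
The factorization of residue matrices and the symplectic form behind Lemma \ref{Lem:Form} go back to \cite{JMMS}.
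Triangular gauges have been used to find canonical coordinates for Schlesinger systems by Babich \cite{B}, Sakai \cite{Sak} and Suzuki \cite{Su}.
What we add is the normal form of Proposition \ref{Prop:Normal} and the derivation based on it.
\end{rem}

Section \ref{Sec:Sch} sets up the Schlesinger system and the gauge.
The theorem is stated and proved in Section \ref{Sec:Main}.

\section{Schlesinger system}\label{Sec:Sch}

Let $t\neq0,1$, and take a Fuchsian system of rank $2n$
\[
	\frac{\partial Y}{\partial x}=\left(\frac{A_t}{x-t}+\frac{A_1}{x-1}+\frac{A_0}{x}\right)Y,\quad A_\infty=-A_t-A_1-A_0,
\]
of spectral type $\{(n,n),(n,n),(2n-1,1),(1^{2n})\}$.
Thus the residue matrices are diagonalizable, with eigenvalues
\[
	A_t:\ \theta_t,\,0\ \ (n\text{ times each}),\qquad
	A_1:\ \theta_1,\,0\ \ (n\text{ times each}),
\]
\[
	A_0:\ \theta_0,0,\ldots,0,\qquad
	A_\infty:\ \kappa_1,\ldots,\kappa_{2n}.
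\]
Here $\theta_t\theta_1\theta_0\neq0$, the $\kappa_i$ are distinct, and the Fuchs relation $n\theta_t+n\theta_1+\theta_0+\sum_i\kappa_i=0$ holds.
Writing a dot for $d/dt$, the Schlesinger system is
\begin{equation}\label{Eq:Sch}\begin{split}
	&\dot A_\xi=[M_\xi,A_\xi]\quad(\xi=t,1,0),\\
	&M_t=\frac{A_1}{t-1}+\frac{A_0}{t},\quad M_1=\frac{A_t}{t-1},\quad M_0=\frac{A_t}{t}.
\end{split}\end{equation}
It keeps $A_\infty$ constant.
The matrices $M_\xi$ are the gradients of
\[
	K=\frac{\tr A_tA_1}{t-1}+\frac{\tr A_tA_0}{t}.
\]

Let $e\in\mathbb{C}^n$ and $\epsilon\in\mathbb{C}^{2n}$ be the first unit column vectors, and put $E=I_n-ee^\top$.
Let $\mathfrak{b}$ be the algebra of matrices of the form
\[
	\begin{bmatrix}*&0&0\\ *&\text{upper triangular}&0\\ *&*&\text{lower triangular}\end{bmatrix},
\]
with diagonal blocks of sizes $1,n-1,n$.
These are the lower triangular matrices for the ordering $1,n,n-1,\ldots,2,n+1,\ldots,2n$ of the indices.
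We call a quadruple $(A_t,A_1,A_0,A_\infty)$ with sum zero {\it admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)]
For $\xi=t,1$, there are $n\times n$ matrices $B_\xi=[b^{(\xi)}_{i,j}]$ and $C_\xi=[c^{(\xi)}_{i,j}]$ such that
\[
	A_\xi=F_\xi R_\xi,\quad F_\xi=\begin{bmatrix}I_n\\B_\xi\end{bmatrix},\quad R_\xi=\begin{bmatrix}\theta_\xi I_n-C_\xi B_\xi,&C_\xi\end{bmatrix}.
\]
\item[(b)]
$A_0=F_0R_0$, where $F_0=\epsilon$ and $R_0$ is a row vector with first entry $\theta_0$.
\item[(c)]
$A_\infty$ lies in $\mathfrak{b}$ and has diagonal $(\kappa_1,\ldots,\kappa_{2n})$.
\end{enumerate}
The factors are determined by $A_\xi$, and $R_\xi F_\xi=\theta_\xi I$ for $\xi=t,1,0$.
The gauge used in \cite{FISS} is the special case where $A_\infty$ is diagonal outside its first column; we call it {\it standard}.
As in \cite{FISS}, the Poisson bracket is
\begin{equation}\label{Eq:Poisson}
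	\{b^{(\xi)}_{i,j},c^{(\xi)}_{j,i}\}=-1\quad(\xi=t,1),
\end{equation}
all other pairs of entries commuting.

We write $b_\xi=B_\xi e$ for the first column of $B_\xi$ and $c_\xi=e^\top C_\xi$ for the first row of $C_\xi$.
Their entries are denoted by $b_{\xi,i}$ and $c_{\xi,i}$.
For an admissible quadruple, the upper right $n\times n$ block of $\sum_\xi A_\xi=0$ gives
\begin{equation}\label{Eq:Rank1}
	E(C_t+C_1)=0,\quad\text{that is,}\quad C_t+C_1=e(c_t+c_1).
\end{equation}

Let $\mathcal{G}$ be the group of invertible $g\in\mathfrak{b}$ with $g\epsilon=\epsilon$.
Its elements are
\[
	g=\begin{bmatrix}U&0\\Z&P\end{bmatrix},
\]
where $U$ is upper triangular with first row $e^\top$, $P$ is lower triangular, and $Ze=0$.
The map $A_\xi\mapsto gA_\xi g^{-1}$ preserves admissibility.
The image and the upper right block of $gA_\xi g^{-1}$ show that it acts by
\begin{equation}\label{Eq:Action}
	B_\xi\mapsto(PB_\xi+Z)U^{-1},\quad C_\xi\mapsto UC_\xi P^{-1};\qquad
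	b_\xi\mapsto Pb_\xi,\quad c_\xi\mapsto c_\xi P^{-1}.
\end{equation}
Since the $\kappa_i$ are distinct, the flag stabilized by $\mathfrak{b}$ consists of sums of eigenspaces, taken in a fixed order, of any matrix satisfying (c).
Hence
\begin{equation}\label{Eq:Flag}
	\text{if $A_\infty$ and $h^{-1}A_\infty h$ both satisfy (c), then $h\in\mathfrak{b}$.}
\end{equation}

We also need the following standard identity.

\begin{lem}\label{Lem:Form}
Let $A=FR$ be a family of matrices with $RF=\theta I$, where $\theta$ is a nonzero constant.
Let the dot and $\delta$ denote two derivatives along the family.
If $\dot A=[N,A]$, then
\[
	\tr N\delta A=\tr(\delta R\,\dot F-\dot R\,\delta F).
\]
\end{lem}

\begin{proof}
The hypothesis reads $(\dot F-NF)R+F(\dot R+RN)=0$.
Multiplying on the right by $F/\theta$ gives $NF=\dot F+FS$, where $S=(\dot R+RN)F/\theta$.
We substitute this back and cancel the injective factor $F$ to get $RN=SR-\dot R$.
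Therefore
\[
	\tr N\delta A=\tr(\delta R\,NF+RN\,\delta F)=\tr(\delta R\,\dot F-\dot R\,\delta F)+\tr S\,\delta(RF),
\]
and $\delta(RF)=0$.
\end{proof}

\section{Sasano system}\label{Sec:Main}

We write $\Delta^{I}_{J}(C)$ for the minor of $C$ with rows $I$ and columns $J$, an empty minor being $1$.
A pair $(C_t,C_1)$, or an admissible quadruple containing it, is called {\it generic} if
\[
	d_i=\Delta^{i+1,\ldots,n}_{i+1,\ldots,n}(C_t)\neq0,\quad
	m_i=\Delta^{1,i+1,\ldots,n}_{i,i+1,\ldots,n}(C_1)\neq0\quad(i=1,\ldots,n).
\]
The coordinates of \cite{FISS} are then
\begin{equation}\label{Eq:Coord}\begin{split}
	\mu_i&=(-1)^{n-i}t^{-1}\frac{m_i}{d_i}\sum_{k=1}^i\frac{\Delta^{i,i+1,\ldots,n}_{k,i+1,\ldots,n}(C_t)}{\Delta^{i,\ldots,n}_{i,\ldots,n}(C_t)}\,b^{(t)}_{k,1},\\
	\lambda_i&=(-1)^{n-i+1}t\,\frac{\Delta^{1,i+1,\ldots,n}_{i,i+1,\ldots,n}(C_t)}{m_i},
\end{split}\end{equation}
where the quotient inside the sum is read as $1$ for $k=i$.
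We regard $\mu$ as a column vector and $\lambda$ as a row vector.

\begin{thm}[{\cite[Theorem 3.1]{FISS}}]\label{Thm:Main}
The functions \eqref{Eq:Coord} have the following properties.
\begin{enumerate}
\item[\rm(1)]
For the bracket \eqref{Eq:Poisson}, we have $\{\mu_i,\lambda_j\}=\delta_{i,j}$ and $\{\mu_i,\mu_j\}=\{\lambda_i,\lambda_j\}=0$.
\item[\rm(2)]
For each $t$, they define a bijection from the conjugacy classes of generic admissible quadruples onto $\mathbb{C}^{2n}$.
Every class has a generic representative in the standard gauge.
\item[\rm(3)]
Let $A_\xi(t)$ solve \eqref{Eq:Sch}, and let $G(t)$ be a holomorphic invertible matrix such that the quadruple $\widetilde A_\xi=G^{-1}A_\xi G$ is admissible and generic.
Then its coordinates satisfy \eqref{Eq:Sasano} with
\begin{equation}\label{Eq:Param}\begin{split}
	&\alpha_0=-\theta_1,\quad\alpha_1=-\theta_t,\quad\alpha_2=-\kappa_{n+1},\\
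	&\alpha_{2i-1}=\theta_t+\theta_1+\kappa_i+\kappa_{n+i-1}\quad(i=2,\ldots,n),\\
	&\alpha_{2i}=-\theta_t-\theta_1-\kappa_i-\kappa_{n+i}\quad(i=2,\ldots,n),\\
	&\alpha_{2n+1}=\theta_t+\theta_1+\kappa_1+\kappa_{2n},\quad\alpha_{2n+2}=1-\kappa_1+\kappa_{2n}.
\end{split}\end{equation}
\end{enumerate}
\end{thm}

Part (2) makes precise the assertion that $(\lambda,\mu)$ are coordinates of a $2n$-dimensional system.
The parameter $\alpha_0$ is left implicit in \cite{FISS}.
Its value is forced by \eqref{Eq:Norm}, because \eqref{Eq:Param} gives the telescoping sum
\begin{equation}\label{Eq:Telescope}
	\alpha_2+\alpha_3+\cdots+\alpha_{2i}=-\kappa_{n+i}\quad(i=1,\ldots,n).
\end{equation}

\subsection{Canonical coordinates}

Here we prove (1) and (2).
The first step recognizes \eqref{Eq:Coord} as Gaussian elimination.
Let $P$ be the invertible lower triangular matrix with entries
\[
	P_{i,k}=(-1)^{n-i}\frac{m_i}{d_i}\cdot\frac{\Delta^{i,i+1,\ldots,n}_{k,i+1,\ldots,n}(C_t)}{\Delta^{i,\ldots,n}_{i,\ldots,n}(C_t)}\quad(k\leq i).
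\]

\begin{lem}\label{Lem:Gauss}
For any generic pair $(C_t,C_1)$, we have
\begin{equation}\label{Eq:Linear}
	\mu=t^{-1}Pb_t,\quad\lambda=-t\,c_tP^{-1}.
\end{equation}
Moreover, $EP=EUC_t$ for some invertible upper triangular $U$ with first row $e^\top$.
If \eqref{Eq:Rank1} holds, then $c_1P^{-1}=(1,\ldots,1)$.
\end{lem}

\begin{proof}
The formula for $\mu$ restates its definition.
For $i\geq2$, the formula for $P_{i,k}$ is also valid when $k>i$, since the minor then has a repeated column.
Expanding the minor along its first column shows that row $i$ of $P$ is a combination of rows $i,\ldots,n$ of $C_t$, in which row $i$ has a nonzero coefficient.
These coefficients form row $i$ of $U$.

For a row vector $r$, let $\phi_i(r)$ be the minor $\Delta^{1,i+1,\ldots,n}_{i,i+1,\ldots,n}$ of $C_t$ with its first row replaced by $r$.
We evaluate this linear form on row $k$ of $P$.
For $k<i$ it vanishes, because that row is zero in columns $i,\ldots,n$.
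For $k>i$ it vanishes, because that row is a combination of rows $i+1,\ldots,n$ of $C_t$.
For $k=i$ it equals $P_{i,i}d_i=(-1)^{n-i}m_i$.
Hence
\[
	\phi_i(r)=(-1)^{n-i}m_i\,(rP^{-1})_i.
\]
Taking $r=c_t$ gives the formula for $\lambda$.
Under \eqref{Eq:Rank1} we have $\phi_i(c_1)=(-1)^{n-i}m_i$, which gives the last assertion.
\end{proof}

The matrix $P$ depends only on $C_1$ and rows $2,\ldots,n$ of $C_t$.
Its entries therefore Poisson commute with one another and with those of $b_t$ and $c_t$.
By \eqref{Eq:Linear},
\[
	\{\mu_i,\lambda_j\}=\sum_kP_{i,k}(P^{-1})_{k,j}=\delta_{i,j},\quad\{\mu_i,\mu_j\}=\{\lambda_i,\lambda_j\}=0.
\]
This proves (1).

We now use $P$ as a gauge transformation.
An admissible quadruple is called {\it reduced} if
\[
	EC_t=E,\quad c_1=(1,\ldots,1),\quad B_1E=0.
\]
In this case $EC_1=-E$ by \eqref{Eq:Rank1}, so $d_i=1$, $m_i=(-1)^{n-i}$ and $P=I_n$.
Thus a reduced quadruple is generic, and
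\begin{equation}\label{Eq:Entries}
	b_t=t\mu,\quad c_t=-t^{-1}\lambda.
\end{equation}

\begin{prop}\label{Prop:Normal}
\begin{enumerate}
\item[\rm(i)]
Every generic admissible quadruple is carried by an element of $\mathcal{G}$, rational in the entries of $B_\xi,C_\xi$, to a reduced one with the same $(\lambda,\mu)$.
\item[\rm(ii)]
Each $(\lambda,\mu)\in\mathbb{C}^{2n}$ belongs to exactly one reduced quadruple, whose entries are polynomials in $(\lambda,\mu)$.
It satisfies
\begin{equation}\label{Eq:b1}
	b_{1,i}=\lambda_i\mu_i+\alpha_{2i}.
\end{equation}
The last diagonal block $L=-B_tC_t-B_1C_1$ of its $A_\infty$ is lower triangular, with
\begin{equation}\label{Eq:L}
	L_{i,i}=\kappa_{n+i},\quad L_{i,j}=-b_{t,i}c_{t,j}-b_{1,i}c_{1,j}\quad(i>j).
\end{equation}
\item[\rm(iii)]
Conjugate reduced quadruples are equal.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $P$ and $U$ from Lemma \ref{Lem:Gauss}, put $Z=-PB_1E$, and apply \eqref{Eq:Action}.
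The result is reduced, and \eqref{Eq:Linear} and \eqref{Eq:Entries} show that $(\lambda,\mu)$ is unchanged.

(ii) A reduced quadruple has
\[
	C_t=ec_t+E,\quad C_1=ec_1-E,\quad B_t=b_te^\top+T,\quad B_1=b_1e^\top,\quad Te=0.
\]
The vectors $b_t,c_t,c_1$ are known, and $b_1,T$ are to be found.
The first row of $A_\infty$ must be $\kappa_1\epsilon^\top$, and its other rows must be those of $-A_t-A_1$.
This determines $A_\infty$, and then $A_0$.
The upper right $n\times n$ block of $A_\infty$ vanishes automatically.
Its middle diagonal block consists of rows and columns $2,\ldots,n$ of $T-(\theta_t+\theta_1)I_n$.
Its last diagonal block $L$ satisfies
\begin{equation}\label{Eq:Split}
	T+L=-b_tc_t-b_1c_1.
\end{equation}
Hence (c) says exactly that
\begin{itemize}
\item $T$ is upper triangular with diagonal $(0,\theta_t+\theta_1+\kappa_2,\ldots,\theta_t+\theta_1+\kappa_n)$;
\item $L$ is lower triangular with diagonal $(\kappa_{n+1},\ldots,\kappa_{2n})$.
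\end{itemize}
Then $T_{i,i}+L_{i,i}=-\alpha_{2i}$, so the diagonal of \eqref{Eq:Split} is equivalent to \eqref{Eq:b1}.
The rest of \eqref{Eq:Split} determines the remaining entries of $T$ and $L$, and gives \eqref{Eq:L}.
Finally, $\tr A_0=\theta_0$ by the Fuchs relation, so (b) holds.

(iii) The conjugating matrix lies in $\mathfrak{b}$ by \eqref{Eq:Flag}, and it preserves the image $\mathbb{C}\epsilon$ of $A_0$.
After rescaling, it is an element of $\mathcal{G}$, with blocks $U,Z,P$.
By \eqref{Eq:Action}, $EP=EUC_t=EUE$ is upper triangular, so $P$ is diagonal.
Then $c_1P^{-1}=c_1$ forces $P=I_n$.
Thus $b_t$ and $c_t$ are unchanged, and (ii) applies.
\end{proof}

The proposition gives the bijection in (2).
The last $2n-1$ rows and columns of $A_\infty$ form a triangular matrix with distinct eigenvalues, so an element of $\mathcal{G}$ diagonalizes them.
This puts the quadruple in the standard gauge.
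It stays generic, because \eqref{Eq:Action} multiplies $d_i$ and $m_i$ by products of diagonal entries of $U$ and $P^{-1}$.
This proves (2).

\subsection{Derivation of the Sasano system}

It remains to prove (3).
We regard $K$ as a function of $(\lambda,\mu,t)$ by evaluating it on reduced quadruples.
The symbol $\equiv$ denotes equality up to terms independent of $(\lambda,\mu)$.
Put
\[
	u_i=\lambda_i\mu_i,\quad v_i=u_i+\alpha_{2i},\quad w_i=\sum_{j\leq i}u_j,\quad\sigma_i=\sum_{j\leq i}\alpha_{2j},\quad w=w_n.
\]

\begin{lem}\label{Lem:Ham}
With the parameters \eqref{Eq:Param}, we have $t(t-1)K+(t-1)w\equiv H$.
\end{lem}

\begin{proof}
Since $\tr(A_t+A_1+A_0)^2$ and each $\tr A_\xi^2$ are constant,
\begin{equation}\label{Eq:K}
	t(t-1)K\equiv-\tr A_0A_t-t\tr A_0A_1.
\end{equation}
We compute both traces at once.
Let $(\xi,\eta)$ be $(t,1)$ or $(1,t)$.
From $R_0=-\epsilon^\top(A_\xi+A_\eta+\kappa_1)$ and $A_\xi^2=\theta_\xi A_\xi$, we get
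\[\begin{split}
	\tr A_0A_\xi&=-(\theta_\xi+\kappa_1)\epsilon^\top A_\xi\epsilon-e^\top R_\eta F_\xi R_\xi\epsilon\\
	&=-(\theta_\xi+\kappa_1)(\theta_\xi-c_\xi b_\xi)-\{\theta_\eta e^\top+c_\eta(B_\xi-B_\eta)\}(\theta_\xi e-C_\xi b_\xi).
\end{split}\]
By \eqref{Eq:Rank1}, $(B_\xi-B_\eta)C_\xi=-L-b_\eta(c_\xi+c_\eta)$.
By \eqref{Eq:Entries} and \eqref{Eq:b1}, $c_\xi b_\xi+c_\eta b_\eta=\sigma_n$ is constant.
Hence
\[
	\tr A_0A_\xi\equiv(\theta_\eta+\kappa_1-c_\eta b_\eta)\,c_\xi b_\xi-(\theta_\xi+c_\eta b_\eta)\,c_\eta b_\xi-c_\eta Lb_\xi,
\]
and \eqref{Eq:L} gives
\[
	c_\eta Lb_\xi=\sum_ic_{\eta,i}b_{\xi,i}\Bigl(\kappa_{n+i}-\sum_{j<i}c_{\xi,j}b_{\xi,j}-\sum_{j>i}c_{\eta,j}b_{\eta,j}\Bigr).
\]
We insert $b_{t,i}=t\mu_i$, $c_{t,i}=-\lambda_i/t$, $b_{1,i}=v_i$ and $c_{1,i}=1$ to obtain
\begin{equation}\label{Eq:Traces}\begin{split}
	-\tr A_0A_t&\equiv t\sum_i\mu_i(w_{i-1}+w_i+\theta_t+\kappa_{n+i}+\sigma_i)\\
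	&\quad-w(w+\sigma_n-\theta_1-\kappa_1),\\
	-t\tr A_0A_1&\equiv\sum_i\lambda_iv_i(w_{i-1}+w_i-\theta_1-\kappa_{n+i}+\sigma_{i-1})\\
	&\quad-tw(w+\sigma_n+\theta_t+\kappa_1).
\end{split}\end{equation}

Next we bring $H$ to the same shape.
By \eqref{Eq:Kappa} and \eqref{Eq:Norm}, we have $\kappa_{i,s}+\kappa_{i,1}+\kappa_{i,0}+\kappa_{i,\infty}+2\alpha_{2i}=1$.
Therefore
\[\begin{split}
	H_i&=\lambda_iv_i(v_i+\kappa_{i,\infty})+t\mu_i(u_i-\kappa_{i,s})-(1+t)u_i^2\\
	&\quad+(\kappa_{i,s}+\kappa_{i,1}-1)u_i+t(\kappa_{i,s}+\kappa_{i,0})u_i.
\end{split}\]
The coupling term of $H$ equals $2\sum_iw_{i-1}\{\lambda_iv_i+t\mu_i-(1+t)u_i-\alpha_{2i}\}$.
Moreover, \eqref{Eq:Kappa} gives
\[
	\kappa_{i,s}+\kappa_{i,1}=\kappa_{n,s}+\alpha_{2n+1}+2\sum_{j>i}\alpha_{2j},\quad
	\kappa_{i,s}+\kappa_{i,0}=\kappa_{n,s}+\alpha_{2n+2}.
\]
When we add these up, the products $u_i\alpha_{2j}$ with $i<j$ cancel, leaving
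\begin{equation}\label{Eq:H}\begin{split}
	H&=t\sum_i\mu_i(w_{i-1}+w_i-\kappa_{i,s})+\sum_i\lambda_iv_i(w_{i-1}+w_i+\alpha_{2i}+\kappa_{i,\infty})\\
	&\quad-w(w+1-\kappa_{n,s}-\alpha_{2n+1})-tw(w-\kappa_{n,s}-\alpha_{2n+2}).
\end{split}\end{equation}
Finally, \eqref{Eq:Telescope} says that $\sum_{j=1}^{i-1}\alpha_{2j+1}=-\kappa_{n+i}-\sigma_i$, and so
\[\begin{aligned}
	\kappa_{i,s}&=-\theta_t-\kappa_{n+i}-\sigma_i,&
	\kappa_{n,s}+\alpha_{2n+1}&=\theta_1+\kappa_1-\sigma_n,\\
	\alpha_{2i}+\kappa_{i,\infty}&=-\theta_1-\kappa_{n+i}+\sigma_{i-1},&
	\kappa_{n,s}+\alpha_{2n+2}&=1-\theta_t-\kappa_1-\sigma_n.
\end{aligned}\]
Thus \eqref{Eq:H} is the sum of the two right-hand sides of \eqref{Eq:Traces} and $(t-1)w$.
Together with \eqref{Eq:K}, this proves the lemma.
\end{proof}

Now let $A_\xi(t)$ and $G(t)$ be as in (3).
By Proposition \ref{Prop:Normal}\,(i), we may change $G(t)$, without affecting $(\lambda,\mu)$, so that $\widetilde A_\xi$ is reduced.
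Put $\Gamma=-G^{-1}\dot G$.
Since $A_\infty$ is constant, \eqref{Eq:Flag} shows that $G(t_0)^{-1}G(t)\in\mathfrak{b}$ for any fixed $t_0$.
Hence $\Gamma\in\mathfrak{b}$.
Dropping the tildes, we have
\[
	\dot A_\xi=[M_\xi+\Gamma,A_\xi]\quad(\xi=t,1,0).
\]

Let $\delta$ be the derivative of the reduced quadruple in an arbitrary direction $(\delta\lambda,\delta\mu)$, with $t$ fixed.
The matrix $\delta A_t+\delta A_1+\delta A_0=-\delta A_\infty$ lies in $\mathfrak{b}$ and has zero diagonal, so its product with $\Gamma$ is traceless.
By Lemma \ref{Lem:Form},
\[
	\delta K=\sum_{\xi=t,1,0}\tr(M_\xi+\Gamma)\delta A_\xi=\sum_{\xi=t,1,0}\tr(\delta R_\xi\,\dot F_\xi-\dot R_\xi\,\delta F_\xi).
\]
The term $\xi=0$ vanishes because $F_0$ is constant.
The other terms equal $\tr(\delta C_\xi\,\dot B_\xi-\dot C_\xi\,\delta B_\xi)$.
Here $C_1$ is constant, and only the first row of $C_t$ varies.
With \eqref{Eq:Entries}, we obtain
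\[
	\delta K=\delta c_t\,\dot b_t-\dot c_t\,\delta b_t
	=\Bigl(\dot\lambda-\frac{\lambda}{t}\Bigr)\delta\mu-\delta\lambda\Bigl(\dot\mu+\frac{\mu}{t}\Bigr).
\]
Equivalently,
\[
	\dot\lambda\,\delta\mu-\delta\lambda\,\dot\mu=\delta\Bigl(K+\frac{w}{t}\Bigr)=\frac{\delta H}{t(t-1)},
\]
where the last equality is Lemma \ref{Lem:Ham}.
Since $\delta\lambda$ and $\delta\mu$ are arbitrary, this is the system \eqref{Eq:Sasano}.
The proof of Theorem \ref{Thm:Main} is complete.\qed

\begin{rem}\rm
At fixed $t$, the form $\sum_{\xi=t,1}\tr dC_\xi\wedge dB_\xi$ restricts on the reduced quadruples to $\sum_id\mu_i\wedge d\lambda_i$, by \eqref{Eq:Entries}.
Thus $(\lambda,\mu)$ remain canonical after the constraints are imposed.
\end{rem}

\begin{thebibliography}{9}
\bibitem{B}
M. V. Babich, Rational symplectic coordinates on the space of Fuchs equations, $m\times m$-case, arXiv:0807.1958.
\bibitem{FISS}
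K. Fuji, K. Inoue, K. Shinomiya and T. Suzuki, Higher order Painlev\'e system of type $D^{(1)}_{2n+2}$ and monodromy preserving deformation, arXiv:1011.0276.
\bibitem{FS}
K. Fuji and T. Suzuki, Higher order Painlev\'e system of type $D^{(1)}_{2n+2}$ arising from integrable hierarchy, arXiv:0704.2574.
\bibitem{JMMS}
M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent, Physica D {\bf 1} (1980), 80--158.
\bibitem{KNS}
H. Kawakami, A. Nakamura and H. Sakai, Degeneration scheme of 4-dimensional Painlev\'e-type equations, arXiv:1209.3836.
\bibitem{Sak}
H. Sakai, Isomonodromic deformation and 4-dimensional Painlev\'e type equations, MSJ Memoirs {\bf 37} (2018), 1--23.
\bibitem{Sas}
Y. Sasano, Higher order Painlev\'e equations of type $D^{(1)}_l$, RIMS K\^oky\^uroku {\bf 1473} (2006), 143--163.
\bibitem{Su}
T. Suzuki, Six-dimensional Painlev\'e systems and their particular solutions in terms of hypergeometric functions, arXiv:1212.5871.
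\end{thebibliography}

\end{document}
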